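\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\bW}{\mathbb W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tA}{\widetilde A}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rmd}{\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
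\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\Res}{Res}

\title{Resonance expansions for abstract wave equations by one contour shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Latushkin and Pogan expanded cosine and sine operator families on Banach spaces in terms of the eigenvalues and resonances of the generator, with exponential bounds on the remainder. We give a short common proof of their four main theorems. It uses one contour shift for one vector-valued Laplace transform, and an elementary splitting of vectors from the phase space. Several of the original hypotheses are not needed, among them a second continuation of the resolvent, and all estimates hold for every $t\ge0$. The original statements require two corrections, which we justify by examples.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This note concerns the long time behavior of solutions to
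\begin{equation}\label{cauchy}
u''(t)=Au(t),\qquad u(0)=x_0,\quad u'(0)=x_1,
\end{equation}
where $A$ generates a cosine family $C(\cdot)$ on a complex Banach space $\bX$. The mild solution is $C(t)x_0+S(t)x_1$, with $S(t)x=\int_0^tC(s)x\,\rmd s$. We write $U_1=C$ and $U_0=S$, so that the Laplace transform of $U_\kappa$ is $\lambda^\kappa R_A(\lambda)$, where $R_A(\lambda)=(\lambda^2-A)^{-1}$.

Expansions of waves in resonances go back to Lax and Phillips \cite{LaxP} and Vainberg \cite{V}; see \cite{DZ} for a modern account and \cite{CDY} for an abstract self-adjoint version. Latushkin and Pogan \cite{LP} extended them to \eqref{cauchy}. They take a sequence of abstract cut-offs $Q_i$ and assume that $R_A$, applied to localized vectors, has a meromorphic continuation $R_A^\infty$ to a region $\re\lambda>g_*(\im\lambda)$. The set of poles, $\cM\cup\cN$, is finite; $\cM$ comes from eigenvalues and $\cN$ consists of resonances. Their main results, \cite[Theorems 6.5, 6.6, 6.12, 6.13]{LP}, give the expansion
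\begin{equation}\label{expansion}
U_\kappa(t)x=\sum_{\nu\in\cM\cup\cN}\Pi_{\kappa,\nu}(t)x
+\chi_{[0,\infty)}(g_*(0))\,T_{\kappa,n}(t)x+\cE_{\kappa,n}(t)x .
\end{equation}
Here
\begin{equation}\label{terms}
\Pi_{\kappa,\nu}(t)=\Res_{\lambda=\nu}\lambda^\kappa e^{\lambda t}R_A^\infty(\lambda),
\qquad
T_{\kappa,n}(t)x=\sum_{k=0}^{n-1}\frac{t^{2k+1-\kappa}}{(2k+1-\kappa)!}A^kx .
\end{equation}
The finite rank operators $\Pi_{\kappa,\nu}(t)$ are expressed through Jordan chains of an extension of $A$, and $\|Q_i\cE_{\kappa,n}(t)x\|$ is bounded by $e^{(\sup g_*+\eps)t}$ times a suitable norm of $A^{n-1}x$. The four theorems treat $C$ and $S$ in two regimes: $g_*$ tends to $-\infty$ at least logarithmically, or $g_*$ is bounded.

The proof in \cite{LP}, the only one we know in this generality, occupies five sections and two appendices. It estimates the Kisy\'nski group \cite{Ki} on the phase space, derives separate inversion formulas for $C$ and $S$, and moves each contour twice. For the sine family it extends the cut-offs to the domain of a closure of $A$ in a Fr\'echet space. In the bounded regime it also postulates a second continuation of $R_A$, on a larger space, to recover a resolvent identity. We replace this by three observations.

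First, both families are handled by the single function $\lambda^{\kappa-2n}Q_i(\lambda^2R_A^\infty(\lambda)y-y)$, where $y=A^{n-1}x$. It is the Laplace transform of $Q_i(U_\kappa-T_{\kappa,n})x$ and involves no unbounded operator acting on the resolvent. After multiplication by $e^{\delta\lambda^2}$ its inversion contour can be moved in one step, whatever the order of its polynomial growth.

Second, in the logarithmic regime there is no need to follow the graph of $g_*$ to infinity. On an explicit logarithmic curve the factor $e^{\lambda t}$ absorbs any polynomial once $t$ is large, and on a bounded time interval the estimate is immediate.

Third, a vector $y$ of the phase space is within $O(1/r)$ of a vector whose graph norm is $O(r)$. This property survives a cut-off, by the closed graph theorem. With $r\approx|\lambda|$ it gives the one power of $\lambda$ that the sine family needs. Neither the group nor the second continuation is then required.

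The result is Theorem~\ref{main}. It contains the four theorems of \cite{LP} under weaker hypotheses (Remark~\ref{compare}), subject to two corrections. The terms printed in \cite{LP} for a pole at $\lambda=0$ are not the residues in \eqref{terms}; we compute the correct ones. Also, the bound in \cite[Theorem 6.13]{LP} must contain the phase space norm of $A^{n-1}x$, as it does in \cite[Lemma 6.10]{LP}, on which that theorem rests. Section~\ref{s5} shows that the statements are false without these changes.

The tools are classical. Shifting to a logarithmic contour is Vainberg's method \cite{V,DZ}. Treating a cut-off resolvent simply as the Laplace transform of a function is the viewpoint of \cite{BD,BT}, and smoothing in time before inverting is standard in Tauberian theory, see \cite{CS}. The splitting is the usual estimate of a $K$-functional by an integral mean, see \cite{BL} and, for cosine families, \cite{Ho}. Four short steps are taken from \cite{LP} and proved again here: the duality computation in Lemma~\ref{closable}, the use of the Hahn--Banach theorem in Lemma~\ref{residues}, the bound \eqref{bridge}, and the substitution leading to \eqref{integrable}.

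\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{s2} contains the splitting and the contour shift. In Section~\ref{s3} we state the hypotheses and compute the residues. The main theorem is proved in Section~\ref{s4}, and the two examples are in Section~\ref{s5}.

\medskip
\noindent\textbf{A glossary of notation.} We write $\|\cdot\|$ for the norms of $\bX$ and of the bounded operators $\cB(\bX)$, and $\chi_E$ for the indicator of a set $E$. Always $\kappa\in\{0,1\}$ and $\NN=\{1,2,\dots\}$. The letters $K$ and $N$ denote positive constants that may change from line to line. They do not depend on $t$, on $\lambda$, or on the vectors being estimated. Unbounded contours are oriented upwards.

\section{Preliminaries}\label{s2}

Fix $M\ge1$ and $\omega>0$ with $\|C(t)\|\le Me^{\omega|t|}$. We use the following basic facts \cite[Section 3.14]{ABHN}. The operator $A$ is closed and densely defined. For $\re\lambda>\omega$ and $x\in\bX$ the operator $R_A(\lambda)\in\cB(\bX)$ exists, and
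\begin{equation}\label{laplace}
\int_0^\infty e^{-\lambda t}U_\kappa(t)x\,\rmd t=\lambda^\kappa R_A(\lambda)x,
\qquad\text{whence}\quad
\|R_A(\lambda)\|\le\frac{M}{|\lambda|(\re\lambda-\omega)} .
\end{equation}
Moreover, $\int_0^tS(s)x\,\rmd s\in\dom(A)$ and
\begin{equation}\label{mild}
C(t)x-x=A\int_0^tS(s)x\,\rmd s .
\end{equation}

\subsection{A splitting in the phase space}
The phase space $\bW$ consists of all $y\in\bX$ such that $S(\cdot)y$ is a continuous map from $[0,1]$ to $\dom(A)$ with the graph norm. Its norm is $\|y\|_\bW=\|y\|+\sup_{0\le s\le1}\|AS(s)y\|$.

\begin{lemma}\label{split}
Let $y\in\bW$, $r\ge1$ and $b=rS(1/r)y$. Then $b\in\dom(A)$ and
\[
\|y-b\|\le r^{-1}\|y\|_\bW,\qquad \|b\|+\|Ab\|\le3r\|y\|_\bW .
\]
\end{lemma}

\begin{proof}
Since $A$ is closed, \eqref{mild} gives $\|C(t)y-y\|\le t\|y\|_\bW$ for $0\le t\le1$. As $b$ is the mean of $C(t)y$ over $[0,1/r]$, the first bound follows, and with it $\|b\|\le2\|y\|_\bW$. Finally, $\|Ab\|\le r\|y\|_\bW$ by the definition of the norm.
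\end{proof}

\subsection{An integral representation}
Let $\gamma>0$, and let $g:\RR\to(-\infty,\gamma)$ be a Lipschitz function with $g(s)=o(|s|)$ as $|s|\to\infty$. Put
\begin{equation}\label{contour}
\Gamma=\{g(s)+\rmi s:s\in\RR\},\qquad D=\{\lambda\in\CC:g(\im\lambda)\le\re\lambda\le\gamma\}.
\end{equation}

\begin{lemma}\label{shift}
Let $f:[0,\infty)\to\bX$ be continuous, with $f(0)=0$ and $\|f(t)\|=O(e^{\gamma't})$ for some $\gamma'<\gamma$. Let $F$ be meromorphic near $D$ and equal to the Laplace transform of $f$ on $\re\lambda=\gamma$. Suppose that the poles of $F$ in $D$ lie in a finite subset $\cP$ of the interior of $D$, and that $\|F(\lambda)\|$ grows at most polynomially as $\lambda\to\infty$ in $D$. Then
\begin{equation}\label{shifted}
f(t)-\sum_{\nu\in\cP}\Res_{\lambda=\nu}e^{\lambda t}F(\lambda)=\frac1{2\pi\rmi}\int_\Gamma e^{\lambda t}F(\lambda)\,\rmd\lambda
\end{equation}
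for each $t\ge0$ for which the integral converges absolutely.
\end{lemma}

\begin{proof}
For $0<\delta\le1$ the heat kernel is
\[
G_\delta(\tau)=(4\pi\delta)^{-1/2}e^{-\tau^2/(4\delta)}=\frac1{2\pi\rmi}\int_{\re\lambda=\gamma}e^{\lambda\tau+\delta\lambda^2}\,\rmd\lambda .
\]
On $D$ we have $\re(\lambda^2)\le K-\frac12(\im\lambda)^2$, so $e^{\lambda t+\delta\lambda^2}F(\lambda)$ decays there like a Gaussian. Fubini's theorem and the residue theorem therefore give
\begin{align*}
\int_0^\infty G_\delta(t-\tau)f(\tau)\,\rmd\tau
&=\frac1{2\pi\rmi}\int_{\re\lambda=\gamma}e^{\lambda t+\delta\lambda^2}F(\lambda)\,\rmd\lambda\\
&=\sum_{\nu\in\cP}\Res_{\lambda=\nu}e^{\lambda t+\delta\lambda^2}F(\lambda)+\frac1{2\pi\rmi}\int_\Gamma e^{\lambda t+\delta\lambda^2}F(\lambda)\,\rmd\lambda .
\end{align*}
Let $\delta\to0$. The left side tends to $f(t)$, because the extension of $f$ by zero is continuous and exponentially bounded. On the right side use dominated convergence, with $|e^{\delta\lambda^2}|\le e^K$.
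\end{proof}

\section{Meromorphic extensions and leading order terms}\label{s3}

The next three hypotheses are in force throughout Sections~\ref{s3} and~\ref{s4}. They are weakened forms of the hypotheses with the same names in \cite{LP}.

\medskip
\noindent\textbf{Hypothesis (Q).} The space $\bX$ is continuously embedded in a Fr\'echet space $\bY$. The topology of $\bY$ is given by the seminorms $\|Q_i\,\cdot\|$, $i\in\NN$, where the maps $Q_i:\bY\to\bX$ are linear and bounded on $\bX$. With $\bX_i=\Ker(Q_i-I)\subseteq\bX$, the following hold for all $i$:
\begin{enumerate}
\item[(a)] $Q_kQ_i=Q_iQ_k=Q_i$ for $k>i$;
\item[(b)] $Q_i$ preserves $\dom(A)$, and the adjoint $Q_i^*$ of $Q_i|_\bX$ preserves $\dom(A^*)$;
\item[(c)] $A$ maps $\dom(A)\cap\bX_i$ into $\bX_i$;
\item[(d)] $Q_iAQ_{i+1}x=Q_iAx$ for $x\in\dom(A)$.
\end{enumerate}
By (a), $\bX_j\subseteq Q_j\bX\subseteq\bX_{j+1}$. The localized vectors are the elements of $\bX_\infty=\bigcup_j\bX_j$.

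\medskip
\noindent\textbf{Hypothesis (H).} For some bounded continuous $g_0:\RR\to\RR$ with $\sup g_0<\omega$, the $\cB(\bX)$-valued function $R_A$ continues meromorphically to $\Omega_0=\{\re\lambda>g_0(\im\lambda)\}$. Its set of poles $\cM$ is finite and its principal parts have finite rank. Moreover, $\|R_A(\lambda)\|\le K|\lambda|^N$ for $\lambda\in\Omega_0$ with $\re\lambda\le\omega$ and $|\im\lambda|$ large.

\medskip
\noindent\textbf{Hypothesis (H-ext).} For some $\delta_0>0$ and some locally Lipschitz $g_*\le g_0-\delta_0$, the restriction of $R_A$ to $\bX_\infty$ has a meromorphic continuation $R_A^\infty$ to $\Omega_*=\{\re\lambda>g_*(\im\lambda)\}$. Its values are continuous operators from $\bX_\infty$ to $\bY$. Its set $\cN$ of poles outside $\Omega_0$ is finite and its principal parts have finite rank. For all $i,j\in\NN$ there are $K,N,\beta>0$ such that $R_{ij}(\lambda):=Q_iR_A^\infty(\lambda)Q_j$ satisfies
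\[
\|R_{ij}(\lambda)\|\le K|\lambda|^Ne^{-\beta\re\lambda}\quad\text{for }\lambda\in\Omega_*\setminus\Omega_0\text{ with $|\im\lambda|$ large.}
\]

\medskip
Here $\bX_\infty$ may carry the norm of $\bX$ or the inductive limit topology of the spaces $\bX_j$. We only use that near each point $R_A^\infty$ is the sum of a finite principal part and a function $E$ for which every $Q_iE(\cdot)Q_j$ is holomorphic in $\cB(\bX)$. In particular, $R_A^\infty(\cdot)x$ is a meromorphic $\bY$-valued function for $x\in\bX_\infty$. Since $\Omega_*$ is connected, (Q)(c) and the identity theorem give
\begin{equation}\label{identity}
\lambda^2R_A^\infty(\lambda)x-x=R_A^\infty(\lambda)Ax\quad\text{for }x\in\dom(A)\cap\bX_\infty .
\end{equation}

The next two lemmas describe the leading terms of \eqref{expansion}. The closure of $A$ in $\bY$ is needed only for this purpose.

\begin{lemma}\label{closable}
The operator $A$ is closable in $\bY$.
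\end{lemma}

\begin{proof}
Let $x_m\in\dom(A)$, with $x_m\to0$ and $Ax_m\to z$ in $\bY$. For $x^*\in\dom(A^*)$, (Q)(b) and (d) give
\[
\langle Q_iz,x^*\rangle=\lim_m\langle Q_iAQ_{i+1}x_m,x^*\rangle=\lim_m\langle Q_{i+1}x_m,A^*Q_i^*x^*\rangle=0 .
\]
As $A$ is closed and densely defined, $\dom(A^*)$ separates the points of $\bX$. Hence $Q_iz=0$ for all $i$, that is, $z=0$.
\end{proof}

Let $\tA$ be this closure. For $\nu\in\cM\cup\cN$ let $N_\nu$ be the order of the pole, and define the finite rank operators
\[
P_\nu=\Res_{\lambda=\nu}2\lambda R_A^\infty(\lambda)\quad\text{if }\nu\ne0,\qquad
B_k=\Res_{\lambda=0}\lambda^kR_A^\infty(\lambda),\ \ k=0,1,\quad\text{if }\nu=0 .
\]
For $\nu\in\cM$ we use $R_A$ itself in these definitions and in \eqref{terms}. For $\nu\ne0$ we also define polynomials $p_{\kappa,\nu,\alpha}$, of degree less than $\alpha$, by
\begin{equation}\label{poly}
e^{\nu t}p_{\kappa,\nu,\alpha}(t)=\Res_{\lambda=\nu}\frac{\lambda^\kappa e^{\lambda t}}{(\lambda^2-\nu^2)^\alpha}.
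\end{equation}

\begin{lemma}\label{residues}
Let $\nu\in\cM\cup\cN$.
\begin{enumerate}
\item[(i)] If $\nu\neq0$, then $(\tA-\nu^2)^{N_\nu}P_\nu=0$ and
\[
\Pi_{\kappa,\nu}(t)=e^{\nu t}\sum_{\alpha=1}^{N_\nu}p_{\kappa,\nu,\alpha}(t)(\tA-\nu^2)^{\alpha-1}P_\nu .
\]
\item[(ii)] If $\nu=0$, then $\tA^\alpha B_k=0$ for $2\alpha+k\ge N_0$, and
\[
\Pi_{0,0}(t)=\sum_{\alpha\ge0}\Big(\frac{t^{2\alpha}}{(2\alpha)!}\tA^\alpha B_0+\frac{t^{2\alpha+1}}{(2\alpha+1)!}\tA^\alpha B_1\Big),
\qquad \Pi_{1,0}(t)=\frac{\rmd}{\rmd t}\Pi_{0,0}(t).
\]
\item[(iii)] On $\Omega_0\setminus\cM$ we have $R_A(\lambda)=(\lambda^2-A)^{-1}$. If $\nu\in\cM$, then (i) and (ii) hold with $A$ in place of $\tA$. The Riesz projection of $A$ at $\nu^2$ is then $P_\nu$ if $\nu\ne0$. If $\nu=0$ it is $B_1$, and $B_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in\bX_\infty$. For a scalar function $\varphi$ holomorphic near $\nu$, put $\cR(\varphi)=\Res_{\lambda=\nu}\varphi(\lambda)R_A^\infty(\lambda)x$. This vector is zero if $\varphi=O(|\lambda-\nu|^{N_\nu})$. Let $\ell$ be a continuous functional on $\bY\times\bY$ that vanishes on the graph of $A$. The meromorphic function
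\[
\lambda\mapsto\ell\big(R_A^\infty(\lambda)x,\ \lambda^2R_A^\infty(\lambda)x-x\big)
\]
vanishes for $\re\lambda>\omega$, hence on $\Omega_*$. Multiplying by $\varphi$ and taking the residue, we get $\ell(\cR(\varphi),\cR(\lambda^2\varphi))=0$. By the Hahn--Banach theorem,
\begin{equation}\label{calculus}
\cR(\varphi)\in\dom(\tA)\quad\text{and}\quad\tA\cR(\varphi)=\cR(\lambda^2\varphi).
\end{equation}

If $\nu\ne0$, then $z=\lambda^2-\nu^2$ is a local coordinate at $\nu$, and $\rmd z=2\lambda\,\rmd\lambda$. By Cauchy's formula, \eqref{poly} is the coefficient of $z^{\alpha-1}$ in the Taylor series of $\lambda^\kappa e^{\lambda t}/(2\lambda)$. Thus
\[
\lambda^\kappa e^{\lambda t}=e^{\nu t}\sum_{\alpha=1}^{N_\nu}p_{\kappa,\nu,\alpha}(t)(\lambda^2-\nu^2)^{\alpha-1}2\lambda+O(|\lambda-\nu|^{N_\nu}).
\]
Apply $\cR$ and use \eqref{calculus} to obtain (i). If $\nu=0$, then \eqref{calculus} gives $\cR(\lambda^{2\alpha+k})=\tA^\alpha B_kx$, and (ii) follows from the power series of $e^{\lambda t}$.

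For (iii), repeat the argument with $R_A$, $\Omega_0$, $x\in\bX$, and functionals on $\bX\times\bX$. This gives (i) and (ii) with $A$. Before residues are taken, it also gives $(\lambda^2-A)R_A(\lambda)=I$. The identity theorem gives $R_A(\lambda)(\lambda^2-A)=I$ on $\dom(A)$, so $R_A(\lambda)=(\lambda^2-A)^{-1}$. Since $\lambda\mapsto\lambda^2$ is open, $(\zeta-A)^{-1}$ exists in a punctured neighborhood of $\nu^2$, and the Riesz projection is its residue at $\nu^2$. Substituting $\zeta=\lambda^2$ in the residue if $\nu\ne0$, and in the Laurent series if $\nu=0$, proves the remaining claims.
\end{proof}

\section{Fr\'echet space estimates of the remainder}\label{s4}

We begin with the estimate that replaces the resolvent identity.

\begin{lemma}\label{gain}
Let $i,j\in\NN$. For all $y\in\bW\cap\bX_j$ and $\lambda\in\Omega_*\setminus(\cM\cup\cN)$,
\[
\|Q_i(\lambda^2R_A^\infty(\lambda)y-y)\|\le K\big(1+(1+|\lambda|)\|R_{i,j+1}(\lambda)\|\big)\|y\|_\bW .
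\]
\end{lemma}

\begin{proof}
Take $b$ from Lemma~\ref{split} with $r=1+|\lambda|$. Since $y=Q_jy$, we have $y=y_0+y_1$ with $y_0=Q_j(y-b)$ and $y_1=Q_jb$. By (Q)(b) and the closed graph theorem, $AQ_j$ is bounded from $\dom(A)$ to $\bX$. Hence
\[
\|y_0\|\le Kr^{-1}\|y\|_\bW,\qquad\|Ay_1\|\le Kr\|y\|_\bW .
\]
The vectors $y_0$, $y_1$ and $Ay_1$ lie in $\bX_{j+1}$ by (Q)(a) and (c). Applying \eqref{identity} to $y_1$, we find
\[
Q_i(\lambda^2R_A^\infty(\lambda)y-y)=R_{i,j+1}(\lambda)(\lambda^2y_0+Ay_1)-Q_iy_0 ,
\]
and the estimate follows.
\end{proof}

The two regimes are described by the following alternative assumptions.

\medskip
\noindent\textbf{Hypothesis (G).} For some $c_*>0$ we have $g_*(s)\le-c_*\ln|s|$ when $|s|$ is large.

\medskip
\noindent\textbf{Hypothesis (B$_n$).} The function $g_*$ is bounded and Lipschitz. For all $i,j\in\NN$ there is a Borel function $h\ge0$ with $\int_1^\infty h(r)r^{1-2n}\,\rmd r<\infty$ such that $\|R_{ij}(\lambda)\|\le h(|\lambda|)$ for $\lambda\in\Omega_*\setminus\Omega_0$ with $|\im\lambda|$ large.

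\medskip
We define $\cE_{\kappa,n}(t):\dom(A^{n-1})\cap\bX_\infty\to\bY$ by \eqref{expansion}, with the operators $\Pi_{\kappa,\nu}(t)$ computed in Lemma~\ref{residues}. It is continuous, since all the other terms in \eqref{expansion} are.

\begin{theorem}\label{main}
Assume Hypotheses \textup{(Q)}, \textup{(H)} and \textup{(H-ext)}. Let $n,i,j\in\NN$, $\eps>0$ and $\sigma=\sup g_*+\eps$. There is $L>0$ such that the following hold for all $t\ge0$ and $x\in\dom(A^{n-1})\cap\bX_j$.
\begin{enumerate}
\item[(i)] Under \textup{(G)}, the cosine and the sine remainders satisfy
\[
\|Q_i\cE_{\kappa,n}(t)x\|\le Le^{\sigma t}\|A^{n-1}x\|,\qquad\kappa=0,1 .
\]
\item[(ii)] Under \textup{(B$_n$)}, if $x\in\dom(A^n)$, the cosine remainder satisfies
\[
\|Q_i\cE_{1,n}(t)x\|\le Le^{\sigma t}\|A^nx\| .
\]
\item[(iii)] Under \textup{(B$_n$)}, if $A^{n-1}x\in\bW$, the sine remainder satisfies
\[
\|Q_i\cE_{0,n}(t)x\|\le Le^{\sigma t}\|A^{n-1}x\|_\bW .
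\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1. The contour.} Put $\cP=(\cM\cup\cN\cup\{0\})\cap\Omega_*$. Decreasing $\eps$ strengthens the claims, so we may assume that $\eps<\delta_0$ and that $\re\nu>g_*(\im\nu)+\eps$ for $\nu\in\cP$. Under (B$_n$) let $g=g_*+\eps$. Under (G) let
\[
g(s)=\max\Big\{g_*(s)+\eps,\ a-\frac{c_*}{2}\ln(1+|s|)\Big\},
\]
where $a$ is smaller than $\sigma$ and than $\re\nu$ for all $\nu\in\cP$. For large $|s|$ the maximum is the second entry. In both cases $g$ is Lipschitz, $g_*<g\le\sigma<\omega$, and $g(s)\ge-K\ln(2+|s|)$. Define $\Gamma$ and $D$ by \eqref{contour} with $\gamma=\omega+1$. Then $D\subset\Omega_*$, and $\cP$ lies in the interior of $D$.

We claim that
\begin{equation}\label{polybound}
\|R_{ij}(\lambda)\|\le K|\lambda|^N\quad\text{for all large }\lambda\in D .
\end{equation}
For $\re\lambda\le\omega$ this follows from (H), (H-ext) and the lower bound on $g$. For $\re\lambda>\omega$ put $\mu=\omega+\rmi\im\lambda$, so that $|\mu^2-\lambda^2|\le2|\lambda|(\re\lambda-\omega)$. The resolvent identity for $A$ and \eqref{laplace} give
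\begin{equation}\label{bridge}
\|R_A(\lambda)\|=\|R_A(\mu)+(\mu^2-\lambda^2)R_A(\lambda)R_A(\mu)\|\le(1+2M)\|R_A(\mu)\|,
\end{equation}
and (H) applies at $\mu$.

\emph{Step 2. The representation.} Put $y=A^{n-1}x$, which lies in $\bX_j$ by (Q)(c), and
\[
f(t)=Q_i\big(U_\kappa(t)x-T_{\kappa,n}(t)x\big),\qquad
F(\lambda)=\lambda^{\kappa-2n}\big(\lambda^2R_{ij}(\lambda)y-Q_iy\big).
\]
Repeated use of \eqref{identity} shows that
\begin{equation}\label{secondform}
F(\lambda)=\lambda^\kappa Q_iR_A^\infty(\lambda)x-\sum_{k=0}^{n-1}\lambda^{\kappa-2k-2}Q_iA^kx .
\end{equation}
By \eqref{laplace}, $F$ is therefore the Laplace transform of $f$ for $\re\lambda>\omega$. Multiply \eqref{secondform} by $e^{\lambda t}$ and take residues. The first term gives the vectors $Q_i\Pi_{\kappa,\nu}(t)x$. The sum has residue $Q_iT_{\kappa,n}(t)x$ at $0$, and $0\in\cP$ exactly when $g_*(0)<0$. Hence
\begin{equation}\label{remainder}
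Q_i\cE_{\kappa,n}(t)x=f(t)-\sum_{\nu\in\cP}\Res_{\lambda=\nu}e^{\lambda t}F(\lambda).
\end{equation}
Since $f(0)=0$ and \eqref{polybound} holds, Lemma~\ref{shift} applies and yields
\begin{equation}\label{key}
\|Q_i\cE_{\kappa,n}(t)x\|\le\frac1{2\pi}\int_\Gamma e^{t\re\lambda}\|F(\lambda)\|\,|\rmd\lambda|,\qquad t\ge0 .
\end{equation}

\emph{Step 3. Proof of (i).} By \eqref{polybound} and continuity, $\|F(\lambda)\|\le K(1+|s|)^N\|y\|$ for $\lambda=g(s)+\rmi s$. Fix this $N$ and put $t_0=2(N+2)/c_*$. For $t\ge t_0$, since $g\le\sigma$,
\[
e^{tg(s)}\le e^{\sigma t}e^{t_0(g(s)-\sigma)}\le Ke^{\sigma t}(1+|s|)^{-N-2},
\]
and (i) follows from \eqref{key}.

For $0\le t\le t_0$ we use \eqref{remainder}. The residues are integrals over fixed small circles, so their norms are at most $K\|y\|$. For $\re\lambda>\omega$ we have
\[
F(\lambda)=\lambda^{-(2n-1-\kappa)}Q_i\big(\lambda R_A(\lambda)y-\lambda^{-1}y\big).
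\]
By uniqueness of Laplace transforms, $f$ is obtained from $Q_i(C(\cdot)y-y)$ by integrating $2n-1-\kappa$ times from $0$. Thus $\|f(t)\|\le K\|y\|$ on $[0,t_0]$, which completes the proof of (i).

\emph{Step 4. Proof of (ii) and (iii).} Now $\Gamma\subset\Omega_*\setminus\Omega_0$, because $\eps<\delta_0$. Since $g$ and $g'$ are bounded, the function $r(s)=|g(s)+\rmi s|$ has derivative $(s+gg')/r$, which tends to $\pm1$ as $s\to\pm\infty$. So $r$ can serve as the variable of integration on the two tails of $\Gamma$. As $\Gamma$ avoids $0$ and the poles, (B$_n$) gives
\begin{equation}\label{integrable}
\int_\Gamma|\lambda|^{1-2n}\|R_{ik}(\lambda)\|\,|\rmd\lambda|<\infty\quad\text{for every }k\in\NN .
\end{equation}
In case (ii), $F(\lambda)=\lambda^{1-2n}R_{ij}(\lambda)A^nx$ by \eqref{identity}. In case (iii), Lemma~\ref{gain} shows that on $\Gamma$
\[
\|F(\lambda)\|\le K\big(|\lambda|^{-2n}+|\lambda|^{1-2n}\|R_{i,j+1}(\lambda)\|\big)\|y\|_\bW .
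\]
Since $\re\lambda\le\sigma$ on $\Gamma$, both claims follow from \eqref{key} and \eqref{integrable}.
\end{proof}

\begin{remark}\label{compare}
We check that this covers the theorems of \cite{LP}, using the notation of that paper. All four assume (Q), (H), (H-ext) and $\inf g_0>-\infty$, with boundary curves that are piecewise $\mathcal C^1$ paths. Their (Q) consists of ours and two further conditions, $(Q_2)$ and $(Q_7)$. Their resolvent bounds are products $h_1(|\lambda|)h_2(\re\lambda)$ and $\tilde h_{i,j,1}(|\lambda|)\tilde h_{i,j,2}(\re\lambda)$. The first factors are $o(|\lambda|^{2n_0-1})$ and $o(|\lambda|^{2n_*-1})$, the function $h_2$ is locally bounded, and $\tilde h_{i,j,2}(s)\le Ke^{-\beta_{i,j}s}$ for $s\le\omega$. These bounds imply ours.
\begin{enumerate}
\item[(a)] Theorems 6.5 and 6.6 assume (G) and a condition on $g_*'$. They give the bounds of part (i) for $n\ge\max\{n_0,n_*\}$ and for $t$ beyond a threshold. They require $x\in\dom(A^n)$ and $A^{n-1}x\in\bW$, respectively; the first requirement is relaxed to $x\in\dom(A^{n-1})$ if the $Q_i$ preserve $\dom(A^n)$. Part (i) needs none of these restrictions.
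\item[(b)] Theorem 6.12 assumes that $g_*$ and $g_*'$ are bounded and $\int_1^\infty\tilde h_{i,j,1}(r)r^{1-2n_*}\,\rmd r<\infty$. This implies (B$_n$) for $n\ge n_*$. Its bound, with $\|A^{n-1}x\|+\|A^nx\|$, follows from part (ii).
\item[(c)] Theorem 6.13 assumes that $g_*$ and $g_*'$ are bounded, together with Hypothesis (H-add). The latter provides, for large $|\im\lambda|$, a continuation $\widetilde R_A^\infty$ on a space containing $\bX_\infty$, with $\|Q_i\widetilde R_A^\infty(\lambda)\|\le\tilde h_{i,3}(|\lambda|)\tilde h_{i,4}(\re\lambda)$. Here $\tilde h_{i,4}$ is locally bounded, and the theorem assumes $\int_1^\infty\tilde h_{i,3}(r)r^{1-2n}\,\rmd r<\infty$. By the identity theorem $\widetilde R_A^\infty Q_j=R_A^\infty Q_j$. So (B$_n$) holds and part (iii) applies.
\end{enumerate}
The expansion in eigenvalues alone, \cite[Theorem 3.16]{LP}, is also a special case. Take $\bY=\bX$ and $Q_i=I$, and replace the pair $(g_0,g_*)$ by $(g_0+\delta,g_0)$ with $\delta>0$ small.
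\end{remark}

\section{Examples}\label{s5}

The two examples below explain the corrections announced in the introduction. They are not used in the proof.

\begin{example}[A pole at zero]
In \cite{LP} the coefficients at a pole $\nu$ are the integrals $\frac1{\pi\rmi}\oint\lambda R_A^\infty\,\rmd\lambda$ and $\frac1{\pi\rmi}\oint R_A^\infty\,\rmd\lambda$. For $\nu\neq0$ the first one is $P_\nu$, and the terms in \cite{LP} agree with Lemma~\ref{residues}(i). For $\nu=0$ the integrals are $2B_1$ and $2B_0$. Already for $A=0$ on $\bX=\CC$ this gives the leading term $2$ for $C(t)=1$.

The powers of $t$ differ as well. Let $A=\partial_x^2$ on $L^2(\RR)$, with $\bY=L^2_{\mathrm{loc}}(\RR)$ and the usual smooth cut-offs. The kernel of $R_A^\infty(\lambda)$ is $e^{-\lambda|x-x'|}/(2\lambda)$, and we may take $g_*(s)=-1-\ln(1+|s|)$. The only pole is $0$, with $B_0f=\frac12\int f$ and $B_1=0$. Lemma~\ref{residues}(ii) gives the leading terms $0$ for $C(t)f$ and $\frac12\int f$ for $S(t)f$. By d'Alembert's formula these are the exact values on any compact set for large $t$, when $f$ has compact support. The formulas printed in \cite{LP} would give $t\int f$ and $\frac12t^2\int f$.
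\end{example}

\begin{example}[The phase space norm is necessary]
We show that $\|A^{n-1}x\|_\bW$ cannot be replaced by $\|A^{n-1}x\|$ in Theorem~\ref{main}(iii), even under all hypotheses of \cite[Theorem 6.13]{LP}. As in \cite{GVW}, we use translations on a space with two norms. Write $\langle\xi\rangle=1+|\xi|$, and let $\hat f$ be the Fourier transform of $f$. Let $\bX$ be the completion of the Schwartz space $\cS(\RR)$ in the norm
\[
\|f\|=\sup_xe^{-|x|}|f(x)|+\sup_\xi\langle\xi\rangle^{-1/2}|\hat f(\xi)| .
\]
Then $C(t)f=\frac12(f(\cdot+t)+f(\cdot-t))$ defines a strongly continuous cosine family with $M=\omega=1$. We have $\cS(\RR)\subset\dom(A)\subset\bW$. On $\cS(\RR)$ the operator $R_A(\lambda)$ is the Fourier multiplier $(\lambda^2+\xi^2)^{-1}$, which depends holomorphically on $\lambda$ for $\re\lambda>0$.

Let $\re\lambda\ge1/10$ and $s=|\im\lambda|$. Of the two factors $\lambda\pm\rmi\xi$, one has modulus at least $\max\{|\lambda|,|\xi|\}$, and the other has modulus at least $K^{-1}\langle s-|\xi|\rangle$. Hence
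\[
|\lambda^2+\xi^2|^{-1}\le K|\lambda|^{-1/4}\langle\xi\rangle^{-3/4}\langle s-|\xi|\rangle^{-1}.
\]
This bounds the second part of $\|R_A(\lambda)f\|$ by $K|\lambda|^{-1/4}\|f\|$. By Fourier inversion, the first part is at most
\[
K|\lambda|^{-1/4}\|f\|\int_\RR\langle\xi\rangle^{-1/4}\langle s-|\xi|\rangle^{-1}\,\rmd\xi .
\]
The integral is bounded uniformly in $s$, by H\"older's inequality with exponents $5$ and $5/4$. By density, $R_A$ is holomorphic in $\cB(\bX)$ for $\re\lambda>1/10$, with $\|R_A(\lambda)\|\le K|\lambda|^{-1/4}$. So the hypotheses of \cite[Theorem 6.13]{LP}, including (H-add), hold with $\bY=\bX$, $Q_i=I$, $g_*=1/10$, $g_0=1/5$ and $n=n_0=n_*=1$. There are no poles, and $\cE_{0,1}(t)=S(t)-tI$.

Fix a smooth $\phi$ supported in $(-1,1)$ with $\phi(0)=1$. For $t\ge1$ put $k=e^{2t/3}$ and
\[
w_t(x)=k^{3/2}\phi'(k(x-t)).
\]
Then $e^{-|x|}|w_t(x)|\le K$ and $|\hat w_t(\xi)|=|\xi|^{1/2}|\xi/k|^{1/2}|\hat\phi(\xi/k)|\le K|\xi|^{1/2}$, so $\|w_t\|\le K$. On the other hand,
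\[
\|S(t)w_t\|\ge|(S(t)w_t)(0)|=\frac12\Big|\int_{-t}^tw_t(x)\,\rmd x\Big|=\frac12k^{1/2}=\frac12e^{t/3}.
\]
Therefore no bound $\|\cE_{0,1}(t)w_t\|\le Le^{(1/10+\eps)t}\|w_t\|$ holds with $\eps\le1/5$.
\end{example}

\end{document}
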